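\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{propA}{Proposition}
\renewcommand{\thepropA}{A.\arabic{propA}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The first contact of a needle and\\ the indicator sequences of the probe method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to null sequences, all the indicator sequences that the probe
method can produce from a given needle. The wave number is arbitrary, and the
obstacle has a Lipschitz boundary which may be partly sound-soft and partly of
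impedance type. The sign of the blowup is decided by the boundary condition at
the points which the needle touches up to its first entry into the obstacle.
What it meets afterwards has no influence. If the needle only grazes a
sound-hard obstacle, the possible limits fill a half-line that starts at the
value of the indicator function. If it touches both kinds of boundary before it
is inside, every real sequence occurs. We also bound the blowup from below by a
negative power of the approximation error.

\noindent AMS: 35R30, 35J05
\end{abstract}

\section{Introduction}

In the probe method \cite{I98,I99} one looks for an obstacle hidden in a known
medium by pushing a virtual needle into the medium. The needle carries a
sequence of solutions of the background equation. From these and the
Dirichlet-to-Neumann map one computes a sequence of numbers, the indicator
sequence, which converges as long as the needle stays away from the obstacle.
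Its behaviour after the needle has reached the obstacle was first analysed by
Ikehata \cite{I05}, following computations of Erhard and Potthast \cite{EP},
and is now called Side B of the method. Our purpose is to determine this
behaviour for every needle.

Let $m\ge2$ and $k\ge0$. Let $\Omega\subset\R^m$ be a bounded Lipschitz domain
and $D$ a nonempty open set with Lipschitz boundary such that
$\overline D\subset\Omega$ and $E=\Omega\setminus\overline D$ is connected. The
normal $\nu$ points out of $D$ and out of $\Omega$. We divide $\partial D$ into
two relatively open sets $\Gamma_+,\Gamma_-$ and their junction $J$:
\[
\Gamma_+=\partial D\setminus\overline{\Gamma_-},\qquad
\Gamma_-=\partial D\setminus\overline{\Gamma_+},\qquad
J=\overline{\Gamma_+}\cap\overline{\Gamma_-}.
\]
Either of $\Gamma_\pm$ may be empty, and $J$ is assumed to have surface measure
zero. Given a complex-valued $\lambda\in L^\infty(\Gamma_+)$, consider
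\begin{equation}\label{bvp}
\begin{gathered}
\Delta u+k^2u=0\ \text{in }E,\qquad u=f\ \text{on }\partial\Omega,\\
\partial_\nu u+\lambda u=0\ \text{on }\Gamma_+,\qquad u=0\ \text{on }\Gamma_-.
\end{gathered}
\end{equation}
Throughout, we suppose that (\ref{bvp}) with $f=0$ has only the zero solution
and that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Then
$\Lambda_Df=\partial_\nu u|_{\partial\Omega}$ is defined for
$f\in H^{1/2}(\partial\Omega)$, and so is the corresponding map $\Lambda_0$
without obstacle. The setting of \cite{I05} is $\Gamma_-=\emptyset$,
$\lambda=0$.

We write $\Hs(U)$ for the space of $H^1(U)$ solutions of $\Delta v+k^2v=0$, and
\[
\|v\|_A^2=\int_A(|v|^2+|\nabla v|^2)\,dy .
\]
Let $G$ be the standard fundamental solution, $(\Delta+k^2)G=-\delta$, and put
$G_x=G(\,\cdot-x)$.

A \emph{needle} with tip $x$ is an injective continuous curve
$\sigma:[0,1]\to\overline\Omega$ with $\sigma(0)\in\partial\Omega$,
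$\sigma(]0,1])\subset\Omega$ and $\sigma(1)=x$. Its image is also denoted by
$\sigma$. A \emph{needle sequence} is a sequence $\xi=\{v_n\}$ in $\Hs(\Omega)$
such that $\|v_n-G_x\|_K\to0$ for every compact $K\subset\Omega\setminus\sigma$.
Such sequences exist (see A.1). As in \cite{I06,I26}, the \emph{indicator
sequence} is
\[
I_n=I(x,\sigma,\xi)_n=\re\langle(\Lambda_0-\Lambda_D)f_n,\overline{f_n}\rangle,
\qquad f_n=v_n|_{\partial\Omega}.
\]
For $\lambda=0$ this agrees with the definition in \cite{I05}. Every needle is
of exactly one of three kinds. It is
\begin{itemize}
\item \emph{free} if $\sigma\cap\overline D=\emptyset$;
\item \emph{penetrating} if $x\in\overline D$ or $\sigma\cap D\ne\emptyset$;
\item \emph{grazing} if $x\in E$, $\sigma\cap D=\emptyset$ and
$\sigma\cap\partial D\neq\emptyset$.
\end{itemize}
For obstacles of a single type the following is known.

\begin{theorem}[Ikehata]\label{old}
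Let $\sigma$ be piecewise linear and penetrating. If $\Gamma_-=\emptyset$, then
$I_n\to+\infty$ for every needle sequence in each of these situations:

{\rm(i)} $m=2,3$, $\lambda=0$ and $k$ is small {\rm\cite[Theorem 2.1]{I05}};

{\rm(ii)} $m=2,3$, $\operatorname{Im}\lambda$ has a positive lower bound, and
$k$ and $\lambda$ are small {\rm\cite[Theorem B]{I06}};

{\rm(iii)} $m=3$, the boundaries are $C^{1,1}$, $\lambda$ is Lipschitz and $k$
is arbitrary {\rm\cite[Theorem 3.2]{I26}}.

\noindent If $\Gamma_+=\emptyset$, $m=3$ and the boundaries are $C^{1,1}$, then
$I_n\to-\infty$ for arbitrary $k$ {\rm\cite[Theorem 4.1]{I26}}.
\end{theorem}

Thus the smallness of $k$ has recently been removed in \cite{I26}, for obstacles
of one type with $C^{1,1}$ boundary. For obstacles made of separate sound-hard
and sound-soft components, Side B is obtained in \cite{I25} for small $k$ and
for needles that avoid one of the two kinds of components. These results leave
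out needles that meet both kinds of boundary, where two divergent terms of
opposite sign compete. They also leave out grazing needles, a case explicitly
set aside in \cite{I05,I06}.

We settle both cases. The main observation is that the energy of a needle
sequence in $D$, after normalization, concentrates on the points of $\partial D$
that the needle touches \emph{up to its first entry into $D$}. This leads to
Theorem \ref{main}, which gives for each needle a necessary and sufficient
condition for a real sequence to be asymptotic to an indicator sequence. It
contains Theorem \ref{old}, with no smallness and no additional regularity.
Theorem \ref{rate} gives a rate for the blowup. Section 3 contains an example,
and Section 4 treats conductivity jumps that change sign along the needle.

Several ingredients come from earlier work. Lemma \ref{blow} is essentially
\cite[Lemmas 2.1 and 2.2]{I05}, and Lemma \ref{prop} develops the idea behind
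the second of these. That $\|v_n\|_{L^2(D)}$ is negligible compared with
$\|\nabla v_n\|_{L^2(D)}$ is \cite[Theorem 1.3]{I26}; we recover it by weak
compactness. The correction $e_n$ in Lemma \ref{sign} is a local form of the
complementing functions of \cite{I25}. Lemma \ref{adjust} uses singular
solutions and Runge approximation in the manner of Isakov \cite{Is}, and is
related to the localized potentials of Gebauer \cite{Ge}.

\section{The contact set and the indicator sequence}

Fix a needle $\sigma$ with tip $x$. Statements containing $\pm$ are to be read
with the upper signs throughout or with the lower signs throughout.

\begin{definition}
Put $t_*=\sup\{t\in[0,1]\mid\sigma([0,t])\cap D=\emptyset\}$. The
\emph{contact set} of $\sigma$ is
\[
Z=\sigma([0,t_*])\cap\partial D .
\]
\end{definition}

Since $D$ is open, $\sigma([0,t_*])\cap D=\emptyset$. The set $Z$ is compact,
and it is empty exactly when $\sigma$ is free. If $\sigma$ enters $D$ as soon as
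it reaches $\partial D$, then $Z$ is a single point.

We use three standard facts. A sequence of solutions which is bounded in
$L^2(U)$ has a subsequence that converges, with all derivatives, locally
uniformly in $U$. The simple arc $\sigma$ has no interior points. Finally,
$|\nabla G(y)|$ behaves like $|y|^{1-m}$ at the origin, so $\nabla G_z$ is not
square integrable on any open cone with vertex $z$. In particular
\begin{equation}\label{cone}
\|G_z\|_D=\infty\qquad\text{for }z\in\overline D .
\end{equation}
We also fix the exhaustion
$K_n=\{y\in\Omega\mid\operatorname{dist}(y,\sigma\cup\partial\Omega)\ge1/n\}$ of
$\Omega\setminus\sigma$.

The first lemma says that a bound at one point of the needle travels to the tip.

\begin{lemma}\label{prop}
Let $0<t<1$ and let $B\subset\Omega$ be an open ball centred at $\sigma(t)$.
There are an open neighbourhood $U\subset\Omega$ of $\sigma([t,1])$, a compact
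set $K\subset\Omega\setminus\sigma$ and a constant $C$ such that
\[
\|v\|_U\le C(\|v\|_B+\|v\|_K)\qquad\text{for all }v\in\Hs(\Omega).
\]
\end{lemma}

\begin{proof}
By injectivity, the compact sets $\sigma([t,1])$ and $\sigma([0,t])\setminus B$
are disjoint. Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ on a
neighbourhood $U$ of the first, with support disjoint from the second. Then
$K=(\supp\nabla\chi)\setminus B$ is compact and does not meet $\sigma$. The
function
\[
F=(\Delta+k^2)(\chi v)=2\nabla\chi\cdot\nabla v+v\Delta\chi
\]
vanishes outside $K\cup B$, so $\|F\|_{L^2}\le C(\|v\|_B+\|v\|_K)$. As $\chi v$
has compact support, $\chi v=-G*F$. Both $G$ and $\nabla G$ are locally
integrable, and Young's inequality gives $\|\chi v\|_\Omega\le C\|F\|_{L^2}$.
\end{proof}

\begin{lemma}\label{blow}
If $\sigma$ is penetrating, then $\|v_n\|_D\to\infty$ for every needle sequence.
\end{lemma}

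\begin{proof}
Suppose a subsequence is bounded in $H^1(D)$. If $x\in\overline D$, put $W=D$.
Otherwise $\sigma(t)\in D$ for some $t<1$, and Lemma \ref{prop} gives a ball $W$
centred at $x$ such that the subsequence is bounded in $H^1(W)$. In either case
a weak limit point $v\in\Hs(W)$ equals $G_x$ on $W\setminus\sigma$, and by
continuity on $W\setminus\{x\}$. This is impossible, since $\|G_x\|_W=\infty$.
\end{proof}

\begin{definition}
A sequence $\{p_n\}$ in $\Hs(D)$ \emph{concentrates} on a compact set
$Y\subset\partial D$ if it is bounded in $H^1(D)$ and
$\|p_n\|_{D\setminus N}\to0$ for every open neighbourhood $N$ of $Y$.
\end{definition}

Such a sequence tends to zero on compact subsets of $D$, and hence weakly in
$H^1(D)$. The next lemma is the key to the paper.

\begin{lemma}\label{conc}
Let $p_n\in\Hs(\Omega)$ be bounded in $H^1(D)$, and let $\|p_n\|_K\to0$ for
every compact $K\subset\Omega\setminus\sigma$. Then $\{p_n\}$ concentrates on
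the contact set $Z$.
\end{lemma}

\begin{proof}
Let $z\in\overline D\setminus Z$. We claim that $\|p_n\|_U$ is bounded for some
open neighbourhood $U\subset\Omega$ of $z$. This is clear if $z\in D$ or
$z\notin\sigma$. In the remaining case $z=\sigma(s)\in\partial D$ with $s>t_*$.
Then $\sigma(t)\in D$ for some $t<s$, and the claim follows from Lemma
\ref{prop} with a ball $B\subset D$.

Any locally uniform limit point of $\{p_n\}$ in $U$ vanishes on the dense set
$U\setminus\sigma$, so it is zero. Therefore $p_n\to0$ in $C^1$ on a smaller
neighbourhood of $z$. If $N$ is an open neighbourhood of $Z$, finitely many of
these neighbourhoods cover $\overline D\setminus N$.
\end{proof}

Next we express the indicator sequence through $v_n|_D$. Put
\begin{gather*}
b_A(u,\phi)=\int_A(\nabla u\cdot\nabla\overline\phi-k^2u\overline\phi)\,dy,\qquad
a(u,\phi)=b_E(u,\phi)-\int_{\Gamma_+}\lambda u\overline\phi\,dS,\\
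V=\{\phi\in H^1(E)\mid\phi=0\text{ on }\partial\Omega\cup\Gamma_-\}.
\end{gather*}
The form $a$ is a compact perturbation of a coercive form. By our uniqueness
assumption and the Fredholm alternative, it induces an isomorphism of $V$ onto
its antidual. Fix a bounded linear map $\phi\mapsto\tilde\phi$ from $H^1(E)$ to
$H^1(D)$ which preserves the trace on $\partial D$.

For $p\in\Hs(D)$ let $w=Rp\in H^1(E)$ be the unique function with $w=0$ on
$\partial\Omega$, $w=-p$ on $\Gamma_-$ and
\begin{equation}\label{refl}
a(w,\phi)=b_D(p,\tilde\phi)+\int_{\Gamma_+}\lambda p\overline\phi\,dS
\qquad(\phi\in V).
\end{equation}
The operator $R$ is linear and bounded. Define
\begin{equation}\label{Q}
Q(p)=b_D(p,p)-b_E(w,w)+2\re b_D(p,\tilde w)+\int_{\Gamma_+}(\re\lambda)|p+w|^2dS .
\end{equation}
This is the quadratic form of a bounded Hermitian form $Q(\cdot,\cdot)$ on
$\Hs(D)$. We write $Q(v)$ for $Q(v|_D)$. By Proposition \ref{ident},
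\[
I_n=Q(v_n),\qquad Rv_n=u_n-v_n,
\]
where $u_n$ solves (\ref{bvp}) with $f=f_n$. The \emph{indicator function} is
$I(x)=Q(G_x)$, $x\in E$.

\begin{lemma}\label{sign}
If $\{p_n\}$ concentrates on a compact set $Y\subset\Gamma_\pm$, then
\[
\pm Q(p_n)=\|p_n\|_D^2+\|Rp_n\|_E^2+o(1).
\]
\end{lemma}

\begin{proof}
Put $w_n=Rp_n$. Both $p_n$ and $w_n$ tend to zero weakly in $H^1$. Hence they
tend to zero strongly in $L^2(D)$ and $L^2(E)$ respectively, and in
$L^2(\partial D)$. So (\ref{Q}) becomes
\begin{equation}\label{Qred}
Q(p_n)=\|p_n\|_D^2-\|w_n\|_E^2+2\re b_D(p_n,\tilde w_n)+o(1).
\end{equation}
Choose $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ near $Y$ and
$\supp\chi\cap\partial D\subset\Gamma_\pm$.

Let $Y\subset\Gamma_+$. Since $\|(1-\chi)p_n\|_D\to0$, there are
$e_n\in H^1(E)$ with $e_n=(1-\chi)p_n$ on $\partial D$, $e_n=0$ on
$\partial\Omega$ and $\|e_n\|_E\to0$. Then $w_n+e_n\in V$. Using this function
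in (\ref{refl}), we get
\[
b_D(p_n,\tilde w_n)=\|w_n\|_E^2+o(1).
\]

Let $Y\subset\Gamma_-$. Now $\chi(p_n+\tilde w_n)$ has zero trace, so it lies in
$H_0^1(D)$, where $b_D(p_n,\cdot)$ vanishes. Hence
\[
b_D(p_n,p_n+\tilde w_n)=b_D\bigl(p_n,(1-\chi)(p_n+\tilde w_n)\bigr).
\]
The last argument is bounded in $H^1(D)$ and vanishes in a fixed neighbourhood
of $Y$, so the right-hand side tends to zero. Thus
\[
b_D(p_n,\tilde w_n)=-\|p_n\|_D^2+o(1).
\]
In both cases substitution in (\ref{Qred}) proves the lemma.
\end{proof}

The last lemma shows that every point of $Z$ can be used to move the value of
$Q$, with almost no effect away from the needle.

\begin{lemma}\label{adjust}
Assume that $Z\cap\overline{\Gamma_\pm}\ne\emptyset$. Let $v\in\Hs(\Omega)$, let
$K\subset\Omega\setminus\sigma$ be compact, let $\epsilon>0$, and let
$\tau\in\R$ satisfy $\pm(\tau-Q(v))\ge0$. Then there is $v'\in\Hs(\Omega)$ with
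$Q(v')=\tau$ and $\|v'-v\|_K<\epsilon$.
\end{lemma}

\begin{proof}
Take $z\in Z\cap\overline{\Gamma_\pm}$, and let $N$ be the neighbourhood of $z$
given by Proposition \ref{runge2}. Choose $z'\in N\cap\Gamma_\pm$ and
$y_j\in N\setminus\overline D$ with $y_j\to z'$. By (\ref{cone}) and Fatou's
lemma, $\|G_{y_j}\|_D\to\infty$. Away from $z'$ the functions $G_{y_j}$ stay
bounded in $C^1$, and $z'\notin K$. Therefore $g_j=G_{y_j}/\|G_{y_j}\|_D$
concentrates on $\{z'\}$, and $\|g_j\|_K\to0$.

Proposition \ref{runge2} gives $p_j\in\Hs(\Omega)$ with
$\|p_j-g_j\|_{K\cup\overline D}<1/j$. Then $\{p_j\}$ concentrates on $\{z'\}$,
$\|p_j\|_D\to1$ and $\|p_j\|_K\to0$. By Lemma \ref{sign},
$\pm Q(p_j)\ge1/2$ for large $j$. Consequently
\[
\pm Q(v+sp_j)\ge\pm Q(v)-Cs+s^2/2\qquad(s\ge0),
\]
with $C$ independent of $j$. By the intermediate value theorem there is a
bounded sequence $s_j\ge0$ with $Q(v+s_jp_j)=\tau$. Take $v'=v+s_jp_j$ with $j$
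large.
\end{proof}

\begin{definition}
A real sequence $\{a_n\}$ is \emph{attainable} by $\sigma$ if
$I(x,\sigma,\xi)_n-a_n\to0$ for some needle sequence $\xi$.
\end{definition}

We can now state the main result.

\begin{theorem}\label{main}
Let $k\ge0$, and let $\sigma$ be any needle, with tip $x$ and contact set $Z$.

{\rm(a)} If $\sigma$ is free, then $\{a_n\}$ is attainable if and only if
$a_n\to I(x)$.

{\rm(b)} If $\sigma$ is penetrating and $Z\subset\Gamma_\pm$, then $\{a_n\}$ is
attainable if and only if $a_n\to\pm\infty$. For every needle sequence,
\begin{equation}\label{asym}
I_n=\pm(1+o(1))\Bigl(\int_D|\nabla v_n|^2dy+\int_E|\nabla(u_n-v_n)|^2dy\Bigr)
\longrightarrow\pm\infty .
\end{equation}

{\rm(c)} If $\sigma$ is grazing and $Z\subset\Gamma_\pm$, then $\{a_n\}$ is
attainable if and only if
\[
\liminf_{n\to\infty}\ \pm(a_n-I(x))\ge0 .
\]
A needle sequence satisfies $I_n\to I(x)$ if and only if $\|v_n-G_x\|_D\to0$.

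{\rm(d)} In all other cases, that is, when $Z$ meets both $\overline{\Gamma_+}$
and $\overline{\Gamma_-}$, every real sequence is equal to the indicator
sequence of some needle sequence.
\end{theorem}

In (b) nothing is assumed about the needle after the parameter $t_*$. It may
cross $\Gamma_\mp$ and $J$, and it may end in another component of $D$. Parts
(c) and (d) show that the hypotheses of (b) are necessary as well as sufficient
for all indicator sequences of $\sigma$ to tend to $\pm\infty$.

\begin{proof}
(a) Here $\overline D$ is a compact subset of $\Omega\setminus\sigma$. Every
needle sequence therefore converges to $G_x$ in $H^1(D)$, and $I_n\to Q(G_x)$.
Since needle sequences exist, (a) follows.

(b) Let $\{v_n\}$ be a needle sequence. By Lemma \ref{blow},
$M_n=\|v_n\|_D\to\infty$. Lemma \ref{conc} applies to $p_n=v_n/M_n$, which thus
concentrates on $Z$. Lemma \ref{sign} gives
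\[
\pm I_n/M_n^2=\|p_n\|_D^2+\|Rp_n\|_E^2+o(1),\qquad\|p_n\|_D=1 .
\]
The $L^2$ norms of $p_n$ and $Rp_n$ tend to zero, so (\ref{asym}) holds.

Conversely, let $a_n\to\pm\infty$ and fix a needle sequence $\{v_j\}$. For large
$n$ let $j(n)$ be the largest $j\le n$ with $\pm(a_n-Q(v_j))\ge0$. Then
$j(n)\to\infty$. Lemma \ref{adjust} gives $v_n'$ with $Q(v_n')=a_n$ and
$\|v_n'-v_{j(n)}\|_{K_n}<1/n$. With arbitrary initial terms, $\{v_n'\}$ is a
needle sequence.

(c) Now $t_*=1$, $Z=\sigma\cap\overline D$ and $G_x\in\Hs(D)$. For a needle
sequence put $r_n=v_n-G_x$, $\rho_n=1+\|r_n\|_D$ and $p_n=r_n/\rho_n$. If $N$ is
an open neighbourhood of $Z$, then $\overline D\setminus N$ is a compact subset
of $\Omega\setminus\sigma$. Hence $\{p_n\}$ concentrates on $Z$, and
$Q(G_x,p_n)\to0$ by weak convergence. We have
\[
I_n-I(x)=\rho_n^2Q(p_n)+2\rho_n\re Q(G_x,p_n).
\]
Lemma \ref{sign} and $\rho_n\le\rho_n^2\le2+2\|r_n\|_D^2$ now yield
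\[
\pm(I_n-I(x))\ge(1-o(1))\|r_n\|_D^2-o(1).
\]
This proves that the condition on $\{a_n\}$ is necessary, and that $I_n\to I(x)$
implies $\|r_n\|_D\to0$. The reverse implication follows from the continuity
of $Q$.

Conversely, let $\{a_n\}$ satisfy the condition. Proposition \ref{runge2} with
$z=y=x$ gives $v_n\in\Hs(\Omega)$ with
$\|v_n-G_x\|_{K_n\cup\overline D}<1/n$. This is a needle sequence, and
$Q(v_n)\to I(x)$. If $\pm(a_n-Q(v_n))\ge0$, use Lemma \ref{adjust} to choose
$v_n'$ with $Q(v_n')=a_n$ and $\|v_n'-v_n\|_{K_n}<1/n$. Otherwise put
$v_n'=v_n$. Then $\{v_n'\}$ is a needle sequence, and
\[
|Q(v_n')-a_n|=\max\{0,\pm(Q(v_n)-a_n)\}\longrightarrow0 .
\]

(d) If $Z$ is nonempty and contained in neither $\Gamma_+$ nor $\Gamma_-$, it
meets both closures. So Lemma \ref{adjust} is available with both signs. Given a
needle sequence $\{v_n\}$ and real numbers $a_n$, it provides $v_n'$ with
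$Q(v_n')=a_n$ and $\|v_n'-v_n\|_{K_n}<1/n$.
\end{proof}

According to (b), the blowup can be arbitrarily slow as a function of $n$. It
cannot be slow as a function of the accuracy of the approximation, and the
accuracy is needed on one fixed compact set only.

\begin{theorem}\label{rate}
Assume that $\sigma\cap D\ne\emptyset$ and $Z\subset\Gamma_\pm$. There are a
compact set $K\subset\Omega\setminus\sigma$ and positive constants
$c,\alpha,\epsilon_0$ with the following property. If
$0<\epsilon\le\epsilon_0$, $v\in\Hs(\Omega)$ and $\|v-G_x\|_K\le\epsilon$, then
$f=v|_{\partial\Omega}$ satisfies
\[
\pm\re\langle(\Lambda_0-\Lambda_D)f,\overline f\rangle\ge c\,\epsilon^{-\alpha}.
\]
\end{theorem}

\begin{proof}
First, there are $K$ and $C$ such that
\begin{equation}\label{gard}
\pm Q(v)\ge\tfrac12\|v\|_D^2-C\|v\|_K^2\qquad(v\in\Hs(\Omega)).
\end{equation}
Otherwise we find $p_n\in\Hs(\Omega)$ with $\|p_n\|_D=1$ and
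$\pm Q(p_n)+n\|p_n\|_{K_n}^2<1/2$. As $Q$ is bounded, $\|p_n\|_{K_n}\to0$.
Lemmas \ref{conc} and \ref{sign} then give $\liminf\pm Q(p_n)\ge1$, a
contradiction.

Choose $t<1$ with $\sigma(t)\in D$. By Lemma \ref{prop}, after enlarging $K$,
there is $\rho>0$ such that $B(x,4\rho)\subset\Omega$ and
\[
\|v\|_{B(x,4\rho)}\le C(\|v\|_D+\|v\|_K).
\]
Put $A=\{\rho<|y-x|<4\rho\}$ and $A'=\{2\rho<|y-x|<3\rho\}$. Enlarge $K$ again
so that it contains a ball $B_0$ with
$\overline{B_0}\subset A'\setminus\sigma$. Let $r=v-G_x$ and
$\|r\|_K\le\epsilon\le1$. Then $r\in\Hs(A)$ and $\|r\|_A\le C(1+\|v\|_D)$, so
Proposition \ref{small} gives
\[
\|r\|_{L^2(A')}\le C\epsilon^\theta(1+\|v\|_D)^{1-\theta}.
\]

On the other hand, let $\psi(y)=\chi(y)e^{ik(y_1-x_1)}$, where
$\chi\in C_0^\infty(B(x,3\rho))$ equals $1$ near $\overline{B(x,2\rho)}$. Then
$(\Delta+k^2)\psi$ is supported in $A'$. Since $(\Delta+k^2)r=\delta_x$,
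\[
\int_{A'}r\,(\Delta+k^2)\psi\,dy=\psi(x)=1 .
\]
Thus $\|r\|_{L^2(A')}$ has a fixed positive lower bound, and
$1+\|v\|_D\ge c\,\epsilon^{-\theta/(1-\theta)}$. Since
$\|v\|_K\le1+\|G_x\|_K$, the theorem follows from (\ref{gard}) with
$\alpha=2\theta/(1-\theta)$.
\end{proof}

The constants depend on the needle and the obstacle, and the proof does not make
them explicit. We turn to the consequences of Theorem \ref{main} for
reconstruction.

\begin{corollary}\label{char}
A needle is free if and only if all its indicator sequences are bounded. Hence a
point $x\in\Omega$ lies in $E$ if and only if it is the tip of a needle all of
whose indicator sequences are bounded. If $\Gamma_+$ or $\Gamma_-$ is empty,
then $x\in E$ if and only if $x$ is the tip of a needle with at least one
bounded indicator sequence.
\end{corollary}

\begin{proof}
In each of the cases (b), (c), (d) some unbounded sequence is attainable. This
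and (a) give the first assertion. Since $E$ is connected, each of its points is
the tip of a free needle, whereas every needle with tip in $\overline D$ is
penetrating. If $\Gamma_+$ or $\Gamma_-$ is empty, every penetrating needle
falls under (b).
\end{proof}

Cases (c) and (d) are rare, even for a Lipschitz boundary.

\begin{corollary}\label{generic}
Fix $x_0\in\partial\Omega$, $x\in\Omega\setminus J$ and $l\ge1$. Consider the
polygonal needles with successive vertices $x_0,x_1,\dots,x_l,x$. Outside a set
of $(x_1,\dots,x_l)$ of Lebesgue measure zero, the following holds. Either the
needle is free, or its first point in $\overline D$ lies on $\Gamma_\pm$ and
$I_n\to\pm\infty$ for every needle sequence.
\end{corollary}

\begin{proof}
Fix $y\in\R^m$. The projection $z\mapsto(z-y)/|z-y|$ is locally Lipschitz on
$\partial D\setminus\{y\}$. It maps $J$ to a null set of the sphere. By
Rademacher's theorem, the same is true of the set where the local graph
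describing $\partial D$ is not differentiable. By the area formula, it is also
true of the set of $z$ where $z-y$ is tangent to $\partial D$.

Hence, for almost every $y'$, we have $y'\notin\partial D$, and the segment
$]y,y']$ meets $\partial D$ only outside $J$ and transversally to a tangent
plane. Near such an intersection point the segment lies in $D$ on one side and
outside $\overline D$ on the other.

Apply this to the pairs $(x_{i-1},x_i)$, $1\le i\le l$, and $(x,x_l)$, and use
Fubini's theorem. For almost every needle that is not free, the first point $z$
in $\overline D$ is then either $x$ or a point outside $J$ where the needle
crosses into $D$. In both cases the needle is penetrating, $Z=\{z\}$ and
$z\notin J$. So Theorem \ref{main}(b) applies.
\end{proof}

\section{Two obstacles in line: an example}

Let $m=2$, $k=0$ and $\Omega=B(0,10)$. Let $D$ be the union of the sound-hard
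disc $D_+=B((-4,0),1)$ and the sound-soft disc $D_-=B((4,0),2)$. For $|s|<2$ let
$\sigma_s$ be the horizontal segment that enters $\Omega$ from the left and ends
at $(4,s)$. All these needles have their tips in $D_-$.

\begin{proposition}
If $|s|<1$, every indicator sequence of $\sigma_s$ tends to $+\infty$. If
$1<|s|<2$, every one tends to $-\infty$. If $|s|=1$, every real sequence is an
indicator sequence of $\sigma_s$.
\end{proposition}

\begin{proof}
In the first case $Z$ is one point of $\partial D_+$, and in the second it is
one point of $\partial D_-$. In the third it consists of the point of tangency
with $\partial D_+$ and the point of entry into $D_-$. Apply Theorem
\ref{main}(b) and (d).
\end{proof}

For $|s|<1$ the first disc hides the second, although the singularity of $G_x$
lies in the second. For $s=1$ there is a needle sequence with $I_n=0$ for all
$n$, although the tip is inside the obstacle. So the characterization by one
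bounded indicator sequence, given in \cite[Corollary 2.1]{I05} and
\cite[Corollary 3.4 and Remark 3.1]{I26}, is false for mixed obstacles. The word
``all'' in Corollary \ref{char} is needed there.

If $\sigma_1$ is stopped at $x=(0,1)$, it grazes $D_+$. By Theorem
\ref{main}(c), the limits of its indicator sequences then fill exactly the
interval $[I(x),+\infty]$, and some of its indicator sequences have no limit.
The same holds when $D_-$ is removed, which is the case left open in \cite{I05}.

\section{Remark}

Lemmas \ref{blow} and \ref{conc} do not involve the boundary condition, so they
also apply to penetrable inclusions. Let $k=0$. Let $\gamma=1$ in $E$ and
$\gamma=1+h$ in $D$, where $h\in L^\infty(D)$ is real and
$\operatorname{ess\,inf}(1+h)>0$. Denote by $\Lambda_\gamma$ the
Dirichlet-to-Neumann map of $\nabla\cdot\gamma\nabla u=0$.

In \cite[Section 4]{I05} the blowup is obtained when $h$ or $-h$ has a positive
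lower bound near the whole of $\sigma\cap\overline D$. It is suggested there
that, without this, the properties of the needle sequence alone cannot decide
the matter. In fact a sign near the contact set is enough.

\begin{theorem}
Let $\sigma$ be penetrating. Assume that $\pm h\ge\delta>0$ almost everywhere in
$D\cap N$, where $N$ is an open neighbourhood of $Z$. Then every needle sequence
satisfies
\[
\langle(\Lambda_\gamma-\Lambda_1)f_n,\overline{f_n}\rangle\longrightarrow\pm\infty .
\]
\end{theorem}

\begin{proof}
We use the inequalities of \cite{Isize,KSS}: for $v\in H^1(\Omega)$ harmonic,
with trace $f$,
\[
\int_D\frac h{1+h}|\nabla v|^2dy\le
\langle(\Lambda_\gamma-\Lambda_1)f,\overline f\rangle\le\int_Dh|\nabla v|^2dy .
\]
By Lemmas \ref{blow} and \ref{conc}, $M_n=\|v_n\|_D\to\infty$ and $v_n/M_n$
concentrates on $Z$. Hence
\[
\int_{D\cap N}|\nabla v_n|^2dy=(1+o(1))M_n^2,\qquad
\int_{D\setminus N}|\nabla v_n|^2dy=o(M_n^2).
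\]
Use the left inequality for the upper sign and the right one for the lower sign.
\end{proof}

\section{Appendix}

\subsection*{A.1. Approximation}

The first proposition is the classical Runge argument.

\begin{propA}\label{runge1}
Let $L\subset\Omega$ be compact, and let $O$ be a component of $\R^m\setminus L$
that is not contained in $\overline\Omega$. For $y\in O$ and $\epsilon>0$ there
is $v\in\Hs(\Omega)$ with $\|v-G_y\|_L<\epsilon$.
\end{propA}

\begin{proof}
Let $(g_0,g)\in L^2(L)^{1+m}$ be orthogonal to $(G_{y'},\nabla G_{y'})$ for all
$y'\in O\setminus\overline\Omega$. The function
\[
y'\longmapsto\int_L(G_{y'}\overline{g_0}+\nabla G_{y'}\cdot\overline g)
\]
is real analytic in $O$ and vanishes on a nonempty open subset. So it vanishes
at $y$. Hence $(G_y,\nabla G_y)$ lies in the closed span of these pairs, and
each $G_{y'}$ with $y'\notin\overline\Omega$ belongs to $\Hs(\Omega)$.
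\end{proof}

Take $L=K_n$. The component containing $\sigma$ contains a ball about
$\sigma(0)$, and therefore points outside $\overline\Omega$. This proves that
needle sequences exist. Up to the first entry into $D$, one can approximate on
$\overline D$ as well.

\begin{propA}\label{runge2}
Let $K\subset\Omega\setminus\sigma$ be compact and let $z\in\sigma([0,t_*])$.
Then $z$ has an open neighbourhood $N$, disjoint from $K$, with the following
property. For all $y\in N\setminus\overline D$ and $\epsilon>0$ there is
$v\in\Hs(\Omega)$ with $\|v-G_y\|_{K\cup\overline D}<\epsilon$.
\end{propA}

\begin{proof}
Put $S=\sigma([0,t_*])$. This set is connected and disjoint from $K\cup D$. Each
$\zeta\in S$ has an open neighbourhood $N_\zeta$, disjoint from $K$, such that
$N_\zeta\setminus\overline D$ is nonempty and connected. If
$\zeta\notin\overline D$, take a small ball disjoint from $\overline D$. If
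$\zeta\in\partial D$, take $\{|y'|<r,\ |y_m-\varphi(y')|<r\}$ with $r$ small, in
coordinates centred at $\zeta$ in which $D$ is locally
$\{y_m<\varphi(y')\}$.

Every point outside $D$ is a limit of points outside $\overline D$. So if two of
the sets $N_\zeta$ share a point of $S$, they share a point outside
$\overline D$. As $S$ is connected, it follows that
$\bigcup_{\zeta\in S}(N_\zeta\setminus\overline D)$ is connected. This union
avoids $K\cup\overline D$ and contains a ball about $\sigma(0)$. Apply
Proposition \ref{runge1} with $L=K\cup\overline D$, and put $N=N_z$.
\end{proof}

\subsection*{A.2. An estimate}

We quote the interior propagation of smallness; see \cite[Theorem 5.1]{ARRV}.

\begin{propA}\label{small}
Let $A'$ and $A$ be bounded domains with $\overline{A'}\subset A$, and let
$B_0\subset A'$ be a ball. There are $C>0$ and $\theta\in\,]0,1[$ such that
\[
\|r\|_{L^2(A')}\le C\|r\|_{L^2(B_0)}^\theta\|r\|_{L^2(A)}^{1-\theta}
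\qquad\text{for all }r\in\Hs(A).
\]
\end{propA}

\subsection*{A.3. The integral identity}

For special boundary conditions, identities of the following kind can be found
in \cite{I99,I06,I25}.

\begin{propA}\label{ident}
Let $v\in\Hs(\Omega)$ have trace $f$, and let $u$ solve {\rm(\ref{bvp})}. Then
$u-v=R(v|_D)$ and $\re\langle(\Lambda_0-\Lambda_D)f,\overline f\rangle=Q(v)$.
\end{propA}

\begin{proof}
If $\phi\in H^1(E)$ vanishes on $\partial\Omega$, then $\phi$ and $\tilde\phi$
together define an element of $H_0^1(\Omega)$. Therefore
\begin{equation}\label{glue}
b_E(v,\phi)=-b_D(v,\tilde\phi).
\end{equation}
The weak form of (\ref{bvp}) is $a(u,\phi)=0$ for $\phi\in V$. Together with
(\ref{glue}), it shows that $w=u-v$ satisfies (\ref{refl}) with $p=v|_D$. Since
$w$ also has the required boundary values, $w=R(v|_D)$.

By the weak definition of the Dirichlet-to-Neumann maps,
\begin{align*}
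\langle\Lambda_0f,\overline f\rangle&=b_E(v,v)+b_D(v,v),\\
\langle\Lambda_Df,\overline f\rangle&=a(u,u)
=b_E(v,v)+2\re b_E(v,w)+b_E(w,w)-\int_{\Gamma_+}\lambda|v+w|^2dS .
\end{align*}
Subtracting, taking real parts and using (\ref{glue}) with $\phi=w$, we obtain
(\ref{Q}).
\end{proof}

\end{document}
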